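\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NE}{\operatorname{NE}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{[\operatorname{pt}]}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bt}{\mathbf t}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\title{The mirror map of a non-Fano pair is not local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a smooth log Calabi--Yau pair with proper Landau--Ginzburg potential $W$. When $D$ is not nef, the classical period of $W$ can differ from the regularized quantum period of $X$. It has been asserted that the mirror map of the normal bundle of $D$ removes the difference. We give counterexamples in every dimension at least four. In these examples, no mirror map supported on curve classes of $D$ removes it. We then find a correct mirror map, which involves $W$ itself and the maximal tangency invariants of the pair. With this mirror map, the restriction to $D$ of the $J$-function of $X$ is an oscillatory integral of $e^{W/z}$ against the $J$-function of $D$. This gives the classical period and the proper potential of every smooth log Calabi--Yau pair.
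\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ and let $\iota:D\hookrightarrow X$ be a smooth connected anticanonical divisor. Intrinsic mirror symmetry \cite{GS} associates with $(X,D)$ the proper Landau--Ginzburg potential
\begin{equation}\label{def-W}
W(x)=x+\sum_{k\geq 1}\ \sum_{\beta:D\cdot\beta=k+1}k\,\langle [1]_1,\pt_k\rangle^{(X,D)}_{\beta}\,Q^\beta x^{-k}.
\end{equation}
The constant terms $[W^d]_{x^0}$ are the coefficients of its classical period. The potential was determined in \cite{GRZ} for toric del Pezzo surfaces and in \cite{You22} for nef $D$. In these cases the classical period is the regularized quantum period of $X$. See also \cite{Johnston} for Fano varieties and \cite{BGL} for non-Fano surfaces.

Pairs with $D$ not nef cannot be avoided in mirror symmetry for Tyurin degenerations \cite{DHT}, because the two normal bundles of the double locus are dual to each other. For instance, a sextic fourfold degenerates to
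\[
V_5\cup_D \Bl_Z\PP^4,
\]
where $V_5$ is a quintic fourfold, $D$ is a quintic threefold and $Z\subset D$ is cut out by a sextic. The normal bundle of $D$ in $\Bl_Z\PP^4$ is $\cO_D(-1)$.

Such pairs were studied by You \cite{You25b}, building on \cite{You25a}. The $I$-function of the normal bundle $N_{D/X}$ defines a series $\tau_D$, called there the mirror map in $D$. According to \cite[Theorems 1.2 and 1.4]{You25b}, the formulas of the nef case remain valid once $\tau_D$ is inserted into the invariants of $X$. In the notation of Section \ref{sec:prelim}, the assertion for the classical period is
\begin{equation}\label{claim}
[W^d]_{x^0}=d!\,\dl \pt\psi^{d-2}\dr^X_{\tau_D}\qquad (d\geq 2).
\end{equation}

We call a series $\tau'=\sum_\delta \tau'_\delta Q^\delta$ with $\tau'_\delta\in H^*(X)[z]$ \emph{local} if $\delta$ runs over the non-zero classes in $\iota_*\NE(D)$. The coefficients are arbitrary, so changes of the Novikov variables and descendant insertions are allowed. The series $\tau_D$ is local. Our first result says that (\ref{claim}) is false, and that no other local series can take the place of $\tau_D$.

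\begin{theorem}[=Theorem \ref{thm-nonlocal}]\label{intro-nonlocal}
For every $n\geq 4$ there are a smooth log Calabi--Yau pair $(X,D)$ of dimension $n$ and a class $\beta$ with $d:=D\cdot\beta=n-2$ such that, for every local series $\tau'$, the coefficient of $Q^\beta$ in
\[
[W^d]_{x^0}-d!\,\dl \pt\psi^{d-2}\dr^X_{\tau'}
\]
equals $-d!\,n^3$.
\end{theorem}

The bound $n\geq 4$ is sharp, since no mirror map is needed in dimensions $2$ and $3$ \cite[Theorem 1.3]{You25b}. Formula (\ref{claim}) also fails for the component $\Bl_Z\PP^4$ above. The error there is a non-zero multiple of the degree three Gromov--Witten invariant of the quintic (Proposition \ref{prop-sextic}).

The missing terms come from curves in $D$ to which curves outside $D$ are attached. To include them, let $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ be dual bases of $H^*(D)$, and collect the maximal tangency invariants in the $H^2(D)$-valued series
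\begin{equation}\label{def-w}
w(x)=\sum_{k\geq 1}\ \sum_{\beta:D\cdot\beta=k}\ \sum_\alpha k\,\langle[\phi_\alpha]_k\rangle^{(X,D)}_\beta\,\phi^\alpha\, Q^\beta x^{-k}.
\end{equation}
Let $N=c_1(N_{D/X})$ and let $J_D$ be the $J$-function of $D$. Expand
\[
x^{N/z}e^{(W(x)-x)/z}J_D\big(w(x)-N\log x,z\big)=\sum_{e\in\mathbb Z}\cJ_e(z)\,x^{-e}
\]
and set
\[
\tau(z)=\iota_*\Big[\sum_{e<0}\cJ_e(z)\prod_{e<a<0}(N+az)\Big]_+,
\]
where $[\,\cdot\,]_+$ keeps the non-negative powers of $z$. Replacing $W-x$ and $w$ by zero in this definition gives back $\tau_D$.

\begin{theorem}[=Theorem \ref{thm-integral}]\label{intro-integral}
For every smooth log Calabi--Yau pair and every $z>0$,
\[
\frac{z^{-N/z}}{\Gamma(1+N/z)}\,\iota^*J_X(\tau,z)=\frac{1}{2\pi i}\int_{\mathcal C}e^{W(x)/z}J_D\big(w(x)-N\log x,z\big)\frac{dx}{x}.
\]
Here $\mathcal C$ is the Hankel contour, and each coefficient of $Q^\beta$ is integrated separately.
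\end{theorem}

This is a special case of an identity for an arbitrary smooth divisor (Theorem \ref{thm-main}). Its component in $H^0(D)$ gives the following.

\begin{theorem}[=Theorem \ref{thm-period}]\label{intro-period}
For every smooth log Calabi--Yau pair and every $d\geq 2$,
\[
[W^d]_{x^0}=d!\,\dl \pt\psi^{d-2}\dr^X_{\tau}.
\]
The proper potential satisfies
\[
W=x\exp\Big(\sum_{d\geq 2}(d-1)!\,\dl \pt\psi^{d-2}\dr^X_{\tau}\,W^{-d}\Big).
\]
The series $W$, $w$ and $\tau$ are determined recursively by the genus zero invariants of $X$ and the small $J$-function of $D$.
\end{theorem}

The invariants of $X$ alone are not enough: $W$ is not a deformation invariant of $X$ (Proposition \ref{prop-deformation}).

The idea of choosing insertions on $X$ so that the $\PP^1$-bundle side of the degeneration to the normal cone becomes trivial is due to You \cite{You25a,You25b}, and we follow it. The additional step is to compute that side with arbitrary relative insertions (Proposition \ref{prop-cap}). For very ample divisors, identities between the $J$-functions of $X$ and $D$ in which relative invariants appear go back to Gathmann \cite{Gathmann}. Related uses of the deformation to the normal cone are in \cite{FL}. The Laplace transform form of quantum Lefschetz is familiar in the nef case; see \cite{Iritani}. Maulik and Pandharipande \cite{MP} proved that the invariants of $X$ and $D$ determine the relative invariants by an algorithm.

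\begin{remark}
Our results are formal in $Q$ and concern genus zero only. We do not construct the total space of the mirror, and we do not prove the gluing conjecture of \cite{DHT}. The results of \cite{You25b} for nef $D$ and for $n\leq 3$ are not affected, because $\tau=\tau_D=0$ in those cases.
\end{remark}

\section{Preliminaries on relative Gromov--Witten theory}\label{sec:prelim}

We work over $\mathbb C$, and all invariants have genus zero. In this section and the next, $\iota:D\hookrightarrow X$ is any smooth connected divisor in a smooth projective variety.

Let $\NE(X)$ be the monoid of effective curve classes. By a \emph{series} we mean a formal sum $\sum_{\beta\in\NE(X)}c_\beta Q^\beta$ whose coefficients are cohomology-valued Laurent polynomials in $x$ and $z$. For $\gamma\in\NE(D)$ we write $Q^\gamma$ for $Q^{\iota_*\gamma}$. Coefficients are denoted by $[\,\cdot\,]_{x^k}$ and $[\,\cdot\,]_{Q^\beta}$.

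Let $V$ be $X$ or $D$. Let $\tau(z)$ be an $H^*(V)[z]$-valued series with no $Q^0$-term. We put
\begin{equation}\label{double-bracket}
\dl \alpha\psi^a\dr^V_\tau=\sum_{\beta,\,l}\frac{Q^\beta}{l!}\langle \alpha\psi^a,\tau(-\psi),\ldots,\tau(-\psi)\rangle^V_{0,1+l,\beta},
\end{equation}
omitting unstable terms, and
\[
J_V(\tau,z)=z+\tau(z)+\sum_\alpha\Big\langle\!\!\Big\langle\frac{\Phi_\alpha}{z-\psi}\Big\rangle\!\!\Big\rangle^V_\tau\,\Phi^\alpha,
\]
where $\{\Phi_\alpha\}$ and $\{\Phi^\alpha\}$ are dual bases of $H^*(V)$. Up to the usual change $z\mapsto -z$, these are the points of Givental's Lagrangian cone. In particular, a point of the cone is determined by its non-negative powers of $z$. The same definitions apply to orbifolds.

In a relative invariant, $[\delta]_k$ denotes a marking of contact order $k\geq 1$ with insertion $\delta\in H^*(D)$. The invariant is zero unless the contact orders add up to the intersection number of the curve class with the divisor. We do not use negative contact orders.

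The degeneration to the normal cone of $D$ has central fiber $X\cup_D Y$, where $Y=\PP(N_{D/X}\oplus\cO_D)$. Let $D_0\subset Y$ be the section glued to $X$, let $j:D_\infty\hookrightarrow Y$ be the other section, and put $h=[D_\infty]$. Then
\[
[D_0]=h-N,\qquad h|_{D_0}=0,\qquad h|_{D_\infty}=N.
\]
A curve class on $Y$ is a pair $(\gamma,e)$, where $\gamma$ is its image in $D$ and $e$ is its degree on $h$. A class $\iota_*\delta$ extends to the degeneration so that it restricts to $0$ on $X$ and to $j_*\delta$ on $Y$. We always use this extension.

We need three known results.

\medskip
\noindent{\bf (A) The degeneration formula} \cite{Li}. An invariant of $X$ is a sum over bipartite trees. Each vertex carries a connected relative invariant of $(X,D)$ or of $(Y,D_0)$. An edge of contact order $k$ contributes $k\sum_\alpha[\phi_\alpha]_k\otimes[\phi^\alpha]_k$, and each tree is weighted by the inverse of its number of automorphisms. A vertex of class $(\gamma,e)$ on $Y$ contributes $\iota_*\gamma$ to the total curve class.

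\medskip
\noindent{\bf (B) Root stacks} \cite{ACW,TY}. Let $Y_r$ be the $r$-th root stack of $Y$ along $D_0$, and let $\mathbf 1_{k/r}$ be the unit of the sector of age $k/r$. For fixed discrete data and $r$ sufficiently large, a relative invariant of $(Y,D_0)$ with descendants equals the invariant of $Y_r$ obtained by replacing each $[\delta]_k$ by $\delta\,\mathbf 1_{k/r}$. Under the orbifold pairing, the class dual to $\phi_\alpha\mathbf 1_{k/r}$ is $r\phi^\alpha\mathbf 1_{1-k/r}$.

\medskip
\noindent{\bf (C) Differential operators} \cite[Section 8]{CG}, \cite{Givental16}. Let $I(s,z)$ be a formal family of points of the cone, with parameters $s=(s_i)$. Let $F$ be a polynomial in the operators $z\partial_{s_i}$ whose coefficients are linear forms in new formal variables. Then $\exp(F/z)I$ lies on the cone. The proof uses only that each tangent space $T$ is tangent to the cone along $zT$, so it applies to orbifolds as well.

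\section{A mirror theorem for smooth pairs}

\subsection{The mirror map}

Let $\bt(x)=\sum_{k\geq 1}t_kx^{-k}$ be an $H^{\mathrm{even}}(D)$-valued series which is independent of $z$ and has no $Q^0$-term. In the big $J$-function of $D$, first replace each Novikov variable $Q^\gamma$ by $Q^\gamma x^{-N\cdot\gamma}$, and then evaluate at $\bt(x)$. We write the result as
\[
\cJ(x,z)=\sum_{e\in\mathbb Z}\cJ_e(z)\,x^{-e}.
\]
With the convention $t_e=0$ for $e\leq 0$, we have
\begin{equation}\label{J-asymp}
\cJ_e(z)=\delta_{e,0}\,z+t_e+O(z^{-1}).
\end{equation}
We also put
\begin{equation}\label{def-sigma}
\sigma(z)=\Big[\sum_{e<0}\cJ_e(z)\prod_{e<a<0}(N+az)\Big]_+,\qquad A_e(\xi)=\frac{\prod_{a\leq 0}(\xi+az)}{\prod_{a\leq e}(\xi+az)}.
\end{equation}

\begin{definition}\label{def-mirror}
The \emph{mirror map} of $(X,D)$ is $\tau=\iota_*\sigma$, where $\sigma$ is formed from
\begin{equation}\label{def-t}
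t_k=k\sum_{\beta,\,m,\,\alpha}\frac{Q^\beta}{m!}\big\langle[\phi_\alpha]_k,\underbrace{[1]_1,\ldots,[1]_1}_{m}\big\rangle^{(X,D)}_\beta\,\phi^\alpha .
\end{equation}
\end{definition}

The classes $t_k$ are push-forwards of virtual classes, so they are even. They have no $Q^0$-term because $D\cdot\beta=k+m>0$.

\begin{theorem}\label{thm-main}
For every smooth pair $(X,D)$, with $\bt$ and $\tau$ as in Definition \ref{def-mirror},
\begin{equation}\label{main-identity}
\iota^*J_X(\tau,z)=\sum_{e\in\mathbb Z}A_e(N)\,\cJ_e(z).
\end{equation}
\end{theorem}

\subsection{The extended $I$-function}

In this subsection $\bt$ is arbitrary. We write $\dl\cdots\dr^{(Y,D_0)}$ for the sum of the relative invariants of $(Y,D_0)$ with the displayed insertion, $m$ further insertions $\sum_k[t_k]_k$ and $l$ further insertions $j_*\sigma(-\psi)$. The sum is over $m,l\geq 0$ and all classes $(\gamma,e)$, with weight $Q^\gamma/(m!\,l!)$.

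\begin{proposition}\label{prop-cap}
For all $k\geq 1$ and $\delta\in H^*(D)$,
\begin{equation}\label{cap-a}
\dl[\delta]_k\dr^{(Y,D_0)}=\begin{cases}\int_D\delta&\text{if }k=1,\\ 0&\text{if }k>1.\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{cap-b}
z+N\sigma(z)+\sum_\alpha\Big\langle\!\!\Big\langle\frac{j_*\phi_\alpha}{z-\psi}\Big\rangle\!\!\Big\rangle^{(Y,D_0)}\phi^\alpha=\sum_{e\in\mathbb Z}A_e(N)\,\cJ_e(z).
\end{equation}
\end{proposition}

\begin{proof}
Only finitely many $t_k$ affect a given power of $Q$. We may therefore assume that $t_k=0$ for $k>K$ and that the coordinates $t_k^\alpha$ of $t_k=\sum_\alpha t_k^\alpha\phi_\alpha$ are independent formal variables. We use the Novikov variables $Q^\gamma y^e$ of $Y$, and set $y=1$ at the end.

For $r>K$, the root stack $Y_r$ is a toric stack bundle over $D$ whose fiber is a weighted projective line. Its toric divisors have classes $h$ and $(h-N)/r$. Write $J_D(s,z)=\sum_\gamma J_{D,\gamma}(s,z)Q^\gamma$ for $s=\sum_\alpha s^\alpha\phi_\alpha\in H^{\mathrm{even}}(D)$. By \cite[Theorem 3.5]{JTY} (see also \cite[Section 3]{FTY}), the extended $I$-function
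\[
I=\sum_{\gamma,\,e,\,l_1,\ldots,l_K}J_{D,\gamma}(s,z)\,Q^\gamma y^e\prod_{k=1}^K\frac{u_k^{l_k}}{l_k!\,z^{l_k}}\cdot A_e(h)\,B_p
\]
lies on the cone of $Y_r$. Here $p=e-N\cdot\gamma-\sum_kkl_k$ and
\[
B_p=\frac{\prod_{a\leq 0,\ \{a\}=\{p/r\}}\big(\frac{h-N}{r}+az\big)}{\prod_{a\leq p/r,\ \{a\}=\{p/r\}}\big(\frac{h-N}{r}+az\big)}\ \mathbf 1_{\{-p/r\}},
\]
where braces denote the fractional part.

Apply the operator
\[
\exp\Big(\frac1z\sum_{k,\alpha}t_k^\alpha\,(z\partial_{u_k})(z\partial_{s^\alpha})\Big)
\]
to $I$, and then set $u=s=0$. By (C), the result $I'$ lies on the cone. This operation replaces $u_k/z$ by the derivative of $J_{D,\gamma}$ in the direction $t_k$. By Taylor's formula, the terms with a fixed value $e-p$ of $N\cdot\gamma+\sum_k kl_k$ add up to $\cJ_{e-p}$. Hence
\[
I'=\sum_{e,\,p}y^e\,\cJ_{e-p}(z)\,A_e(h)\,B_p.
\]

Fix an order in the variables $t_k^\alpha$ and the Novikov variables of $Y$. Take $r$ so large that, up to this order, (B) applies and every term has $|p|<r$. For $0<k<r$ we have
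\[
B_0=\mathbf 1_0,\qquad B_{-k}=\mathbf 1_{k/r},\qquad B_k=\frac{r\,\mathbf 1_{1-k/r}}{kz-N}.
\]
The class $h$ vanishes on the twisted sectors. There we have $A_e(h)=0$ for $e<0$ and $A_e(h)=1/(e!\,z^e)$ for $e\geq 0$. We now use (\ref{J-asymp}) in each sector.

\begin{itemize}
\item For $p=0$, the component of $I'$ is $\sum_ey^eA_e(h)\cJ_e$. The terms with $e>0$ are $O(z^{-1})$, and the term with $e=0$ is $z+O(z^{-1})$. For $e<0$, the relation $h^2=hN$ gives
\[
A_e(h)\cJ_e=j_*\Big(\cJ_e\prod_{e<a<0}(N+az)\Big).
\]
\item For $p=-k$, the component is
\[
\sum_{e\geq 0}\frac{y^e\cJ_{e+k}}{e!\,z^e}\,\mathbf 1_{k/r}=t_k\mathbf 1_{k/r}+O(z^{-1}).
\]
\item For $p=k$, the component is
\[
\sum_{e\geq 0}\frac{y^e\cJ_{e-k}}{e!\,z^e}\cdot\frac{r\,\mathbf 1_{1-k/r}}{kz-N}=\frac{\delta_{k,1}\,y}{z}\,r\,\mathbf 1_{1-k/r}+O(z^{-2}).
\]
Indeed, every summand of the sum over $e$ is $O(z^{-1})$, except when $e=k=1$.
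\end{itemize}

In each sector, the exponent of $y$ in a monomial is determined by the other exponents. So we may now set $y=1$. The computation shows that
\[
[I']_+=z+j_*\sigma(z)+\sum_kt_k\mathbf 1_{k/r}.
\]
Since $I'$ lies on the cone, it is the $J$-function of $Y_r$ at $j_*\sigma+\sum_kt_k\mathbf 1_{k/r}$. By (B), its $z^{-1}$-coefficient in the sector of age $1-k/r$ is
\[
\sum_\alpha\dl[\phi_\alpha]_k\dr^{(Y,D_0)}\,r\phi^\alpha\mathbf 1_{1-k/r}.
\]
Comparison with the case $p=k$ gives (\ref{cap-a}). Restricting the untwisted component to $D_\infty$ gives (\ref{cap-b}).
\end{proof}

\subsection{The degeneration}\label{sec:degeneration}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply (A) to $\dl \iota_*\phi_\alpha/(z-\psi)\dr^X_\tau$. All markings go to the $Y$-side, where $\tau$ becomes $j_*\sigma$. Root each tree at the vertex carrying the first marking.

Cutting an edge separates from the root a branch, which contributes a class in $H^*(D)$ to the relative marking left behind. Let $a_k$ be the sum of the contributions of all branches attached by an edge of contact order $k$ whose first vertex lies on the $X$-side. We include the factor $k$ of that edge. Define $b_k$ in the same way for the $Y$-side. Put $\mathbf a=\sum_k[a_k]_k$ and $\mathbf b=\sum_k[b_k]_k$. Removing the first vertex of a branch gives
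\begin{align*}
a_k&=k\sum\frac{Q^\beta}{m!}\big\langle[\phi_\alpha]_k,\mathbf b^{\otimes m}\big\rangle^{(X,D)}_\beta\phi^\alpha,\\
b_k&=k\sum\frac{Q^\gamma}{m!\,l!}\big\langle[\phi_\alpha]_k,\mathbf a^{\otimes m},(j_*\sigma(-\psi))^{\otimes l}\big\rangle^{(Y,D_0)}_{(\gamma,e)}\phi^\alpha.
\end{align*}

This system has only one solution. To see this, grade series by the degree on an ample divisor of $X$. In the first equation $\beta\neq 0$, so $\mathbf b$ in degrees less than $M$ determines $\mathbf a$ in degrees at most $M$. The second equation then determines $\mathbf b$ in degrees at most $M$.

By (\ref{def-t}) and (\ref{cap-a}), a solution is
\begin{equation}\label{fixed-point}
\mathbf a=\sum_k[t_k]_k,\qquad \mathbf b=[1]_1.
\end{equation}
The root receives any number of insertions $\mathbf a$ and $j_*\sigma(-\psi)$. Therefore
\[
\Big\langle\!\!\Big\langle\frac{\iota_*\phi_\alpha}{z-\psi}\Big\rangle\!\!\Big\rangle^X_\tau=\Big\langle\!\!\Big\langle\frac{j_*\phi_\alpha}{z-\psi}\Big\rangle\!\!\Big\rangle^{(Y,D_0)}.
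\]
Since $\iota^*\tau=N\sigma$, the left side of (\ref{cap-b}) is $\iota^*J_X(\tau,z)$. This proves (\ref{main-identity}).
\end{proof}

\begin{remark}\label{rem-gap}
The case $\bt=0$ of (\ref{cap-a}) is the vanishing used in \cite[Section 5.2]{You25b}. It controls the $Y$-vertices with a single edge. It is then stated there that the $Y$-vertices to which leaves on the $X$-side are attached vanish by a similar argument. These leaves supply a non-zero $\bt$, and $\sigma$ depends on $\bt$. This is the step that fails for $\tau_D$.
\end{remark}

\subsection{An example}

Let $X$ be the Hirzebruch surface $\mathbb F_\nu$, let $D$ be its negative section and let $f$ be the fiber class. For dimension reasons, only $\beta=f$ contributes to (\ref{def-t}), so $\bt=Q^fx^{-1}$. If $H$ is the point class of $D$, the right side of (\ref{main-identity}) is
\[
z\sum_{k,l\geq 0}\frac{Q^{kD+lf}\,A_{l-\nu k}(N)}{l!\,z^l\prod_{a=1}^k(H+az)^2}.
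\]
This is the restriction to $D$ of the toric $I$-function of $\mathbb F_\nu$, and $\tau$ is the toric mirror map. For $\nu\geq 3$ it has terms with $l>0$, which $\tau_D$ does not have.

\section{Quantum periods and the proper potential}

From now on $D$ is anticanonical. The moduli space in (\ref{def-t}) has virtual dimension $n-2+m$, so it contributes a class in $H^{2-2m}(D)$. The terms with $m=1$ and $m=0$ give (\ref{def-W}) and (\ref{def-w}), and the others vanish. Thus
\[
\bt(x)=(W(x)-x)+w(x).
\]
Write $J_{D,\gamma}(z)=J_{D,\gamma}(0,z)$, so that $J_{D,0}=z$. For $v\in H^2(D)$ the small $J$-function is $J_D(v,z)=e^{v/z}\sum_\gamma Q^\gamma e^{v\cdot\gamma}J_{D,\gamma}(z)$. The string and divisor equations give
\begin{equation}\label{J-cy}
\cJ(x,z)=e^{(W-x+w)/z}\sum_{\gamma\in\NE(D)}Q^\gamma x^{-N\cdot\gamma}e^{w\cdot\gamma}J_{D,\gamma}(z).
\end{equation}
Hence Definition \ref{def-mirror} agrees with the definition in the introduction.

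\begin{theorem}\label{thm-integral}
For every smooth log Calabi--Yau pair and every $z>0$,
\[
\frac{z^{-N/z}}{\Gamma(1+N/z)}\,\iota^*J_X(\tau,z)=\frac{1}{2\pi i}\int_{\mathcal C}e^{W(x)/z}J_D\big(w(x)-N\log x,z\big)\frac{dx}{x},
\]
where $\mathcal C$ runs counterclockwise around the negative real axis.
\end{theorem}

\begin{proof}
By (\ref{J-cy}), the integrand is $e^{x/z}x^{-N/z}\cJ(x,z)\,dx/x$. Hankel's formula gives
\[
\frac1{2\pi i}\int_{\mathcal C}e^{x/z}x^{-e-N/z}\frac{dx}{x}=\frac{z^{-e-N/z}}{\Gamma(1+e+N/z)}=\frac{z^{-N/z}}{\Gamma(1+N/z)}A_e(N).
\]
Now apply Theorem \ref{thm-main}.
\end{proof}

Since $D$ is Calabi--Yau, for $\gamma\neq 0$ the series $J_{D,\gamma}$ takes values in $H^{\geq 4}(D)$, and
\[
J_{D,\gamma}(z)=\Sigma_\gamma z^{-1}+O(z^{-2}),\qquad \Sigma_\gamma:=\ev_*[\overline M_{0,1}(D,\gamma)]^{\mathrm{vir}}\in H^4(D).
\]

\begin{lemma}\label{lem-low}
Only the summands of (\ref{J-cy}) with $N\cdot\gamma<0$ contribute to $\tau$. The monomials of (\ref{J-cy}) whose exponent of $x$ is at most $1$ contribute nothing. Those whose exponent is $2$ contribute
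\[
-\iota_*\Big[\sum_{\gamma\neq 0}Q^\gamma x^{-N\cdot\gamma}e^{w\cdot\gamma}\,\Sigma_\gamma\Big]_{x^2}.
\]
\end{lemma}

\begin{proof}
Only positive powers of $x$ enter (\ref{def-sigma}), while $W-x$ and $w$ contain only negative powers. This gives the first statement. By (\ref{J-asymp}), we have $[\cJ_{-1}]_+=0$, and $[(N-z)\cJ_{-2}]_+$ is minus the $z^{-1}$-coefficient of $\cJ_{-2}$. This coefficient is read off from (\ref{J-cy}).
\end{proof}

In particular $\tau=0$ if $D$ is nef. The same holds if $n\leq 3$, since $\overline M_{0,0}(D,\gamma)$ then has negative virtual dimension.

\begin{theorem}\label{thm-period}
For every smooth log Calabi--Yau pair and every $d\geq 2$,
\begin{equation}\label{period}
[W^d]_{x^0}=d!\,\dl \pt\psi^{d-2}\dr^X_{\tau}.
\end{equation}
The proper potential satisfies
\begin{equation}\label{potential}
W=x\exp\Big(\sum_{d\geq 2}(d-1)!\,\dl \pt\psi^{d-2}\dr^X_{\tau}\,W^{-d}\Big).
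\end{equation}
The series $W$, $w$ and $\tau$ are determined recursively by the genus zero invariants of $X$ and the small $J$-function of $D$.
\end{theorem}

\begin{proof}
Take the component of (\ref{main-identity}) in $H^0(D)$ and divide by $z$. The series $\tau$ has no such component, and neither does $A_e(N)$ for $e<0$. We obtain
\[
1+\sum_{d\geq 2}\dl\pt\psi^{d-2}\dr^X_\tau\,z^{-d}=\sum_{e\geq 0}\frac{[\exp((W-x)/z)]_{x^{-e}}}{e!\,z^e}=[\exp(W/z)]_{x^0}.
\]
This is (\ref{period}).

Since $W=x+O(x^{-1})$, we can expand $\log(W/x)$ in the powers $W^{-d}$ with $d\geq 2$. Let $\Res$ denote the coefficient of $x^{-1}dx$, which is unchanged when $W$ is used as the coordinate. The coefficient of $W^{-d}$ is
\begin{equation}\label{lagrange}
\Res\, W^{d-1}\log(W/x)\,dW=\frac1d\Res\, W^d\Big(\frac{dx}x-\frac{dW}W\Big)=\frac1d[W^d]_{x^0}.
\end{equation}
So (\ref{potential}) is equivalent to (\ref{period}), as in \cite[Section 7]{You25b}.

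For the last statement, fix $\beta$ and put $d=D\cdot\beta$. Suppose that $W$ and $w$ are known in all classes of smaller ample degree. By Lemma \ref{lem-low}, every term of $\tau$ has a factor $Q^\gamma$ with $\gamma\neq 0$. Hence $\tau$ is known up to and including the degree of $\beta$, and so is the left side of (\ref{main-identity}). Write $W_\beta x^{1-d}$ and $w_\beta x^{-d}$ for the $Q^\beta$-coefficients of $W$ and $w$. They vanish for $d\leq 1$ and $d\leq 0$ respectively. The only unknown part of the $Q^\beta$-coefficient on the right side of (\ref{main-identity}) is
\[
W_\beta A_{d-1}(N)+w_\beta A_d(N).
\]
Its component in $H^0(D)$ determines $W_\beta$, and then its component in $H^2(D)$ determines $w_\beta$.
\end{proof}

\begin{remark}
In \cite{You25b} the classical period is also expressed through relative invariants with an interior point. The two expressions agree. Indeed, in Section \ref{sec:degeneration} we may place the point constraint on the $X$-side. By (\ref{fixed-point}), the root then receives only the insertions $[1]_1$, and the virtual dimension forces their number to be $d$. Therefore
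\[
d!\,\dl\pt\psi^{d-2}\dr^X_\tau=\sum_{D\cdot\beta=d}\big\langle\pt\psi^{d-2},[1]_1,\ldots,[1]_1\big\rangle^{(X,D)}_\beta Q^\beta .
\]
\end{remark}

\section{The mirror map is not local}

\subsection{Counterexamples in dimensions at least four}

Let $n\geq 4$. Take general forms $f_0,f_1,f_2$ of degree $n$ on $\PP^{n-1}$, and put
\[
D=\{u^2f_0+uvf_1+v^2f_2=0\}\subset\PP^1\times\PP^{n-1}.
\]
Let $Z_1,\ldots,Z_5$ be distinct smooth fibers of $D\to\PP^1$. Let $X$ be the blow-up of $\PP^1\times\PP^{n-1}$ along them, with exceptional divisors $E_1,\ldots,E_5$. The strict transform of $D$ is isomorphic to $D$ and is anticanonical in $X$. We denote it by $D$ again.

Let $P$ and $H$ be the pull-backs of the hyperplane classes of $\PP^1$ and $\PP^{n-1}$. Both are nef. On $D$ we have
\[
E_i|_D=P,\qquad N=nH-3P.
\]
Let $f$ be the class of a line in a general fiber of $X\to\PP^1$. Let $e_i$ be the class of a fiber of $E_i\to Z_i$. Let $c$ be the class with $P\cdot c=1$, $H\cdot c=0$ and $E_i\cdot c=1$ for all $i$. A curve of bidegree $(a,b)$ in $D$ has class $ac+bf$ in $X$. We have
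\[
D\cdot c=-3,\qquad D\cdot f=n,\qquad D\cdot e_i=1.
\]

\begin{theorem}\label{thm-nonlocal}
Let $\beta=c+f+e_1$ and $d=D\cdot\beta=n-2$. For every local series $\tau'$,
\begin{equation}\label{nonlocal-1}
\big[\dl\pt\psi^{d-2}\dr^X_{\tau'}\big]_{Q^\beta}=\langle\pt\psi^{d-2}\rangle^X_{0,1,\beta}.
\end{equation}
On the other hand,
\begin{equation}\label{nonlocal-2}
\frac1{d!}\big[W^d\big]_{x^0Q^\beta}=\langle\pt\psi^{d-2}\rangle^X_{0,1,\beta}-n^3.
\end{equation}
\end{theorem}

\begin{proof}
Fix a general point $p\in X$. The fibers through $p$ of $X\to\PP^1$ and of $X\to\PP^{n-1}$ are disjoint from all the $E_i$. For the second fiber, this holds because each $Z_i$ projects to a hypersurface.

Consider a term on the left of (\ref{nonlocal-1}) with at least one insertion $\tau'$. It is an invariant of class $\beta'=\beta-ac-bf$, where $a,b\geq 0$ and $(a,b)\neq(0,0)$. Suppose that a stable map of class $\beta'$ passes through $p$. Since $P$ and $H$ are nef, we have $a,b\leq 1$, and so $P\cdot\beta'=0$ or $H\cdot\beta'=0$. The image is connected, so it lies in one of the two fibers through $p$. Then $E_i\cdot\beta'=0$ for all $i$. But $(E_2-E_1)\cdot\beta'=1$. Hence there is no such map, and (\ref{nonlocal-1}) follows.

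For (\ref{nonlocal-2}) we use (\ref{period}). By Lemma \ref{lem-low} and the formula for $N$, every monomial of $\tau$ has positive degree on $P$. Since $P\cdot\beta=1$, a term of class $\beta$ has at most one insertion $\tau$. If it has one, the class $\beta'$ of the invariant satisfies $P\cdot\beta'=0$, and it is non-zero by stability. A connected curve of this class through $p$ lies in a fiber $\PP^{n-1}$, and $H\cdot\beta'\leq 1$. So $\beta'=f$, and
\begin{equation}\label{one-insertion}
\frac1{d!}\big[W^d\big]_{x^0Q^\beta}=\langle\pt\psi^{n-4}\rangle^X_{0,1,\beta}+\big\langle\pt\psi^{n-4},[\tau(-\psi)]_{Q^{c+e_1}}\big\rangle^X_{0,2,f}.
\end{equation}

We compute $[\tau]_{Q^{c+e_1}}$. The degrees on $P$ and $H$ show that a summand of (\ref{J-cy}) with $\gamma\neq 0$ can contribute only if $\iota_*\gamma=c$. The remaining class $e_1$ is not a sum of two non-zero effective classes. It does not occur in $W$, because $D\cdot e_1=1$. The relative stable maps of class $e_1$ are the fibers of $E_1\to Z_1$. They meet $D$ transversally and are unobstructed, so
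\[
[w]_{Q^{e_1}}=[Z_1]\,x^{-1}=P\,x^{-1}.
\]
The exponent of $x$ in the relevant monomials is therefore $3-1=2$. Since $P\cdot c=1$, Lemma \ref{lem-low} gives
\[
[\tau]_{Q^{c+e_1}}=-\iota_*\Sigma,\qquad \Sigma:=\sum_{\iota_*\gamma=c}\Sigma_\gamma.
\]

The moduli space of stable maps of bidegree $(1,0)$ to $D$ is
\[
V=\{f_0=f_1=f_2=0\}\subset\PP^{n-1}.
\]
It is smooth of the expected dimension $n-4$. Thus $\Sigma=[\PP^1\times V]$, and $\iota_*\Sigma$ restricts to $n^3H^3$ on the fiber $\PP^{n-1}$ through $p$.

The two-pointed stable maps of class $f$ whose first marking goes to $p$ are unobstructed, and they form the space $\Bl_p\PP^{n-1}$. The second evaluation map is the blow-down. Let $G$ be its exceptional divisor. The cotangent class on the space $\PP(T_p\PP^{n-1})$ of lines through $p$ is the hyperplane class, which pulls back to $H-G$. Hence $\psi_1=(H-G)+G=H$. The last term of (\ref{one-insertion}) is therefore
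\[
-n^3\int_{\PP^{n-1}}H^{n-4}\cdot H^3=-n^3.\qedhere
\]
\end{proof}

Taking $\tau'=\tau_D$ disproves (\ref{claim}). By (\ref{lagrange}), it also disproves formula (\ref{potential}) with $\tau_D$ in place of $\tau$, which is \cite[Theorem 1.4]{You25b}. The conclusion does not depend on the sign of $\psi$ in (\ref{double-bracket}), since $\tau_D(-z)$ is local as well.

\begin{remark}
For $n=4$ one can see the $64$ curves behind the discrepancy. The threefold $D$ contains $64$ curves $C$ of class $c$. Attach to $C$ the fiber of $E_1$ that meets it and the line of class $f$ that joins it to $p$. This gives a stable map of class $\beta$ through $p$. The line meets $D$ in three further points, so this map does not come from a relative stable map with two relative markings. A local mirror map can replace $C$ by an insertion, but the rest of the curve is then disconnected.
\end{remark}

\subsection{The Tyurin degeneration of the sextic fourfold}

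Let $D\subset\PP^4$ be a smooth quintic, let $Z\subset D$ be a smooth section by a sextic, and let $X=\Bl_Z\PP^4$ with exceptional divisor $E$. Let $H$ be the hyperplane class. Then $E|_D=6H$ and $N=-H$. Let $\ell$ be the class of a line in $D$, and let $\varepsilon$ be the class of a fiber of $E\to Z$. A general line in $\PP^4$ has class $\ell+6\varepsilon$. The degree three invariant of the quintic is $N_3=8564575000/27$ \cite{Givental96}.

\begin{proposition}\label{prop-sextic}
With the sign convention (\ref{double-bracket}), the coefficient of $Q^{4\ell+6\varepsilon}$ in $[W^2]_{x^0}-2\dl\pt\dr^X_{\tau_D}$ is
\[
-2592\,N_3=-822199200000.
\]
\end{proposition}

\begin{proof}
A term of $\tau-\tau_D$ comes from a class $\gamma$ of degree $k$ in (\ref{J-cy}) and at least one factor $W-x$ or $w$. Its exponent of $x$ is at most $k-1$, so $k\geq 3$ by Lemma \ref{lem-low}. If the term has degree $3$ on $H$, then $k=3$ and there is exactly one such factor. That factor is a multiple of $x^{-1}$ and has degree $0$ on $H$.

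Curves of degree $0$ on $H$ lie in $E$, so they miss a general point of $D$ and do not contribute to $W$. The factor is therefore $[w]_{Q^\varepsilon}=6H\,x^{-1}$. By the divisor equation, $\Sigma_{\gamma}$ is $3N_3$ times the class of a line. Lemma \ref{lem-low} gives
\[
\tau-\tau_D=-54N_3\,[\ell]\,Q^{3\ell+\varepsilon}+(\text{terms of degree at least $4$ on $H$}).
\]

A non-constant stable map through a general point $p$ has positive degree on $H$. Constant maps contribute zero, because $\tau$ and $\tau_D$ are supported on $D$. Every term of $\tau$ and of $\tau_D$ has positive degree on $H$. By (\ref{period}), the required coefficient is thus
\[
-108\,N_3\,\langle\pt,[\ell]\rangle^X_{0,2,\ell+5\varepsilon}.
\]

A stable map of class $\ell+5\varepsilon$ through $p$ consists of the strict transform of a line joining $p$ to $Z$, possibly with components in fibers of $E$ attached. Projection from $p$ is birational on $Z$. Hence fibers of $E$ occur only over a proper closed subset of $Z$, and they sweep out a locus of dimension at most two. The strict transforms sweep out the strict transform of the cone over $Z$, a divisor of class $30H-E$. A general point of this divisor lies on exactly one of the curves. That curve is free, so it is unobstructed with $p$ fixed. The invariant is therefore $(30H-E)\cdot\ell=24$.
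\end{proof}

\subsection{Dependence on the complex structure}

Finally we show that $W$ cannot be expressed through the invariants of $X$ alone. The anticanonical divisors in this example are the Calabi--Yau threefolds studied by Gross \cite{Gross}.

\begin{proposition}\label{prop-deformation}
There is a smooth log Calabi--Yau pair $(X,D)$ such that $X$ is deformation equivalent to $\PP^1\times\PP^3$, but whose proper potential differs from that of $\PP^1\times\PP^3$ with a smooth anticanonical divisor.
\end{proposition}

\begin{proof}
Let $X=\operatorname{Proj}\operatorname{Sym}\big(\cO\oplus\cO(1)^{\oplus2}\oplus\cO(2)\big)$ over $\PP^1$. Since $\cO(1)^{\oplus 2}$ is an extension of $\cO(2)$ by $\cO$, the variety $X$ deforms to $\PP^1\times\PP^3$. Let $\xi$ be the tautological class, $P$ the class of a fiber, $f$ the class of a line in a fiber, and $x_0,\ldots,x_3$ the fiber coordinates. The classes $\xi$ and $P$ are nef, and $-K_X=4\xi-2P$.

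The anticanonical system has base locus $C=\{x_1=x_2=x_3=0\}$, and it contains the section $x_0^3x_3$. So a general member $D$ is smooth. The curve $C$ is the only irreducible curve of degree zero on $\xi$. We have $D\cdot C=-2$ and $N_{C/X}=\cO(-1)^{\oplus 2}\oplus\cO(-2)$, hence $N_{C/D}=\cO(-1)^{\oplus2}$. Lemma \ref{lem-low} gives $[\tau]_{Q^C}=-[C]$.

Let $\beta=C+f$, so that $D\cdot\beta=2$. On $\PP^1\times\PP^3$ this is the class of $\PP^1\times\{\mathrm{point}\}$. Therefore $\langle\pt\rangle_{0,1,\beta}=1$, and by (\ref{period}) the potential of $\PP^1\times\PP^3$ contains the term $Q^\beta x^{-1}$.

On $X$, every monomial of $\tau$ has positive degree on $P$. As in (\ref{one-insertion}), the coefficient of $Q^\beta x^{-1}$ in $W$ is
\[
\langle\pt\rangle^X_{0,1,\beta}-\langle\pt,[C]\rangle^X_{0,2,f}=1-1=0.\qedhere
\]
\end{proof}

\end{document}
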